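\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\def\Fl{\overline{\mathbb F}_\ell}
\def\Ql{\overline{\mathbb Q}_\ell}
\def\KK{\mathbf K}
\def\WW{\mathbf W}
\def\OO{\mathcal O}
\def\W{\mathcal W}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\zz{\mathfrak z}
\def\s{\sigma}
\def\x{\varkappa}
\def\ep{\varepsilon}
\def\LL{\mathrm L}
\def\ZZ{\mathrm Z}
\def\tdt{\times\cdots\times}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}

\title[Distinguished generic $\ell$-modular representations]{Generic $\ell$-modular representations of $\GL_n(F)$ distinguished by a Galois involution}
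\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F/F_0$ be a separable quadratic extension of non-Archimedean local fields of residual characteristic $p$, and let $\ell\neq p$ be a prime. We classify the generic irreducible $\Fl$-representations of $\GL_n(F)$ distinguished by $\GL_n(F_0)$, with no assumption on $p$, on $\ell$ or on the characteristic of $F$. In particular, for odd $\ell$, a cuspidal representation is distinguished exactly when it has a distinguished $\ell$-adic lift, and this can be read from its supercuspidal support. The cuspidal case was previously known for $p\neq2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $F/F_0$ be a separable quadratic extension of non-Archimedean local fields, with non-trivial automorphism $\s$ and arbitrary residual characteristic $p$. Put $G_n=\GL_n(F)$ and $H_n=\GL_n(F_0)$. Given a character $\chi$ of $F_0^\times$, a smooth representation $\pi$ of $G_n$ is \emph{$\chi$-distinguished} if $\Hom_{H_n}(\pi,\chi\circ\det)$ is non-zero, and \emph{distinguished} if this holds for $\chi=1$. We write $\pi^*$ for the contragredient of $\pi\circ\s$, and call $\pi$ \emph{$\s$-selfdual} if $\pi^*\simeq\pi$. We denote by $\x$ the quadratic character of $F_0^\times$ attached to $F/F_0$, and by $\nu$, $\nu_0$ the absolute values of $F$, $F_0$.

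\subsection{}
For complex coefficients and $F$ of characteristic $0$, two classification results are available:
\begin{enumerate}
\item a cuspidal representation is distinguished if and only if its Langlands parameter is conjugate-orthogonal (\cite{Kable,AKT}, \cite[Theorem 6.2]{GR});
\item the distinguished generic representations are described in terms of their segments (\cite{Mat}).
\end{enumerate}
For fields of odd characteristic, see \cite{AKMSS,Jo}.

\subsection{}
Now take coefficients in $\Fl$, with $\ell\neq p$. Distinguished supercuspidal representations were classified by S\'echerre \cite{Sec} for $p\neq2$, and Cui, Lanard and Lu \cite{CLL} lifted them to characteristic $0$ without this restriction. Cuspidal representations which are not supercuspidal were taken up by Kurinczuk, Matringe and S\'echerre. For $p\neq2$, they reduced the problem to level $0$ and determined which representations have a distinguished lift \cite{KMS1}. In the sequel \cite{KMS2}, again for $p\neq2$, they proved that distinction of a cuspidal representation is equivalent to the existence of such a lift if $\ell\neq2$, and to $\s$-selfduality if $\ell=2$. Both papers depend on the $\s$-selfdual types of \cite{AKMSS}, whose construction requires $p\neq2$. Beyond cuspidal representations, the only classification we know of is that of \cite{CLL} for $n=2$.

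In this paper, we:
\begin{itemize}
\item classify the distinguished cuspidal $\Fl$-representations for every $F/F_0$, including wildly ramified extensions and fields of characteristic $2$;
\item extend the classification to all generic irreducible $\Fl$-representations, for all $n$, $p$ and $\ell$.
\end{itemize}

\subsection{}
Here is the first result. It is new when $p=2$.

\begin{theo}\label{A}
Suppose that $\ell\neq2$, and let $\pi$ be a cuspidal $\Fl$-representation of $G_n$.
\begin{enumerate}
\item It is distinguished if and only if it has a distinguished lift to $\Ql$.
\item If $\pi$ is supercuspidal, it is distinguished if and only if its parameter is conjugate-orthogonal.
\item If $\pi$ is not supercuspidal, it is distinguished if and only if it is $\s$-selfdual and no member of its supercuspidal support is $\x$-distinguished or $\nu_0$-distinguished.
\end{enumerate}
\end{theo}

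\subsection{}\label{segintro}
For a cuspidal representation $\tau$, let $e(\tau)$ be the least $i\geq1$ such that $\tau\nu^i\simeq\tau$. By a \emph{segment} we mean a sequence $(\tau_1,\dots,\tau_k)$ of cuspidal representations with $\tau_{i+1}=\tau_i\nu$, such that $k<e(\tau_1)$ if $e(\tau_1)>1$, and $k<\ell$ if $e(\tau_1)=1$. It defines a generic irreducible representation $\LL(\tau_1,\dots,\tau_k)$. Every generic irreducible $\Fl$-representation is uniquely a product $\Delta_1\tdt\Delta_t$ of such representations, with unlinked segments (see \S\ref{segments}).

\begin{theo}\label{B}
Suppose that $\ell\neq2$. A generic irreducible $\Fl$-representation $\Delta_1\tdt\Delta_t$ is distinguished if and only if there is an involution $i\mapsto i'$ of $\{1,\dots,t\}$ such that $\Delta_{i'}\simeq\Delta_i^*$ for all $i$ and, whenever $i'=i$, the representation $\Delta_i=\LL(\tau_1,\dots,\tau_k)$ satisfies one of the following conditions:
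\begin{enumerate}
\item $k$ is odd and $\tau_{(k+1)/2}$ is distinguished;
\item $k$ is even and $\tau_{k/2}\nu^{1/2}$ is not distinguished;
\item $k$ is even and $\tau_{k/2}$ is distinguished.
\end{enumerate}
\end{theo}

Together with Theorem \ref{A}, this reduces the question to supercuspidal representations. Case (3) forces $e(\tau_1)=1$, and so has no complex analogue. For $\ell=2$, the cuspidal theorem of \cite{KMS2} extends as follows.

\begin{theo}\label{C}
A generic irreducible $\overline{\mathbb F}_2$-representation of $G_n$ is distinguished if and only if it is $\s$-selfdual.
\end{theo}

We do not classify non-generic representations. For these we only obtain a necessary condition (Theorem \ref{support}).

\subsection{}
The proof in \cite{KMS2} evaluates one Rankin--Selberg $\gamma$-factor in two ways. This use of $\gamma$-factors goes back to Hakim \cite{Hakim} and Ok \cite{Ok}. In \cite{KMS2}, one of the evaluations is made over the residue field. We keep the strategy, but work over $F$ throughout.

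By a theorem of Helm, the functional equation of a cuspidal representation $\pi$ of $G_n$ is given by an element of the Bernstein centre of $G_{n-1}$. If $\pi$ is distinguished, this element multiplies one particular linear form by a scalar. A Fourier argument, related to the local unfolding in \cite{BP}, shows that it then acts by this scalar on all smooth functions on $H_{n-1}\backslash G_{n-1}$. This gives one of the two obstructions in Theorem \ref{A}(3). The other comes from the support of this space of functions over the integral Bernstein centre. When both vanish, we construct a distinguished lift on the Galois side.

For Theorem \ref{B}, the reduction to a single segment follows Matringe's argument \cite{Mat}. The main work is the case of one segment.

\medskip
\begin{center}\textbf{Structure of the paper}\end{center}
\medskip

Sections \ref{notation} and \ref{basic} fix the notation and state the results we quote. Section \ref{gamma} relates distinction to $\gamma$-factors, and Section \ref{parameters} relates it to Langlands parameters. Theorem \ref{A} is proved in Section \ref{cuspidal}, and Theorems \ref{B} and \ref{C} in Section \ref{generic}.

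\section{Notation}\label{notation}

\subsection{}
Let $q$, $q_0$ be the cardinalities of the residue fields of $F$, $F_0$. Let $\WW$ be the ring of Witt vectors of $\Fl$, let $\KK\supset\Ql$ be an algebraic closure of its fraction field, and let $\OO$ be the valuation ring of $\KK$. The letter $R$ stands for $\KK$ or $\Fl$. We work with lifts to $\KK$. This is harmless: a $\s$-selfdual cuspidal $\KK$-representation has a central character of finite order, so it is defined over $\Ql$.

We fix an isomorphism $\KK\simeq\mathbb C$. It provides square roots of $q$ and $q_0$ in $\OO$, and the restriction of $\nu^{1/2}$ to $F_0^\times$ is $\nu_0$. We fix a non-trivial character $\psi:F\to\WW^\times$ which is trivial on $F_0$.

\subsection{}
Representations are smooth, cuspidal representations are irreducible, and $\times$ is normalized parabolic induction. Characters of $F^\times$ are viewed on $G_n$ through $\det$. The \emph{degree} of a representation of $G_n$ is $n$. We write $V_H$ for the coinvariants of $V$ under a group $H$, and $C^\infty(H_n\backslash G_n)$ for the representation of $G_n$ on the functions which are right invariant by some open subgroup.

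Let $N_n\subset P_n$ be the upper unipotent and the mirabolic subgroups of $G_n$. We view $\psi$ as a non-degenerate character of $N_n$ in the usual way, and put $\Gamma_n=\ind_{N_n}^{G_n}\psi$. This representation carries the $H_n$-invariant linear form
\[
\lambda(\xi)=\int_{(N_n\cap H_n)\backslash H_n}\xi(h)\,dh .
\]
Measures are normalized so that open pro-$p$ subgroups have volume a power of $p$.

\subsection{}
For a finite separable extension $E$ of $F_0$, let $\W_E$ and $\I_E$ be its Weil and inertia groups, and $q_E$ the cardinality of its residue field. Let $w\mapsto|w|$ be the unramified character of $\W_{F_0}$ sending a geometric Frobenius to $q_0^{-1}$. On $\W_F$ it corresponds to $\nu$. Let $\J$ be the kernel of the tame character $\I_F\to\mathbb Z_\ell$. Its pro-order is prime to $\ell$, and $w\in\W_{F_0}$ acts on $\I_F/\J$ as multiplication by $|w|$.

\section{Basic results}\label{basic}

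\subsection{}\label{recall}
A distinguished irreducible $R$-representation is $\s$-selfdual, and its central character is trivial on $F_0^\times$ (\cite[Theorem 4.1]{Sec}, \cite[Theorem 3.1]{KMS1}).

A generic irreducible representation is determined by its supercuspidal support. Cuspidal representations are generic, and the reduction of an integral cuspidal $\KK$-representation is irreducible and cuspidal \cite{Vig96}. If $\pi$ is cuspidal and not supercuspidal, its supercuspidal support has the form
\begin{equation}\label{supp}
\rho,\ \rho\nu,\ \dots,\ \rho\nu^{r-1},\qquad r=e(\rho)\ell^v\geq2
\end{equation}
(\cite[Th\'eor\`eme 6.14]{MS}). Each member then occurs $\ell^v$ times, and $e(\pi)=1$.

\subsection{}\label{segments}
Segments were defined in \S\ref{segintro}. Over $\KK$ we have $e(\tau)=\infty$, and their length is unrestricted. The following facts come from \cite{Vig98} and \cite[\S\S7--9]{MS}.

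\begin{prop}\label{seg}
Let $(\tau_1,\dots,\tau_k)$ be a segment.
\begin{enumerate}
\item The representation $\tau_1\tdt\tau_k$ has a unique generic irreducible quotient $\LL(\tau_1,\dots,\tau_k)$. Its non-zero Jacquet modules along maximal standard parabolic subgroups are the representations $\LL(\tau_{i+1},\dots,\tau_k)\otimes\LL(\tau_1,\dots,\tau_i)$. Its image under $*$ is $\LL(\tau_k^*,\dots,\tau_1^*)$.
\item For $k=2$, the kernel $\ZZ(\tau_1,\tau_2)$ of the quotient map is irreducible and non-generic, with Jacquet module $\tau_1\otimes\tau_2$. In general, the kernel is the sum of the $\tau_1\tdt\ZZ(\tau_i,\tau_{i+1})\tdt\tau_k$.
\item If $e(\tau_1)=1$, then $\tau_1\tdt\tau_k$ is semisimple.
\item Every generic irreducible $\Fl$-representation is a product of representations attached to unlinked segments. The factors are unique and may be taken in any order.
\end{enumerate}
\end{prop}

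Assertions (2) and (3) are read on the corresponding modules over the affine Hecke algebra of $\GL_k$, where $\LL(\tau_1,\dots,\tau_k)$ gives a sign character. In (3) the parameter is $1$, and the module is the regular representation of the symmetric group on $k<\ell$ letters.

We use unlinkedness through two consequences. If $e(\tau)=1$, at most one of the segments contains $\tau$. If $e(\tau)>1$, the segments do not cover the cycle $\{\tau\nu^i\}$: the successor of the last term of a longest segment on this cycle lies in none of them.

\subsection{}\label{mirabolic}
The restriction to $P_n$ of a representation $\pi$ of $G_n$ is filtered by the $(\Phi^+)^{j-1}\Psi^+(\pi^{(j)})$, for $1\leq j\leq n$ (\cite{BZ,Vig96}). With coefficients in $R$ or $\OO$, one has
\begin{equation}\label{mira}
\bigl((\Phi^+)^{j-1}\Psi^+V\bigr)_{P_n\cap H_n}\simeq(V\nu^{1/2})_{H_{n-j}}
\end{equation}
(compare \cite{Kable}). Indeed, the non-trivial characters of $F^{n-1}$ trivial on $F_0^{n-1}$ form one $H_{n-1}$-orbit, with stabilizer $P_{n-1}\cap H_{n-1}$. Hence $(\Phi^+V')_{P_n\cap H_n}\simeq V'_{P_{n-1}\cap H_{n-1}}$, as the modulus characters cancel.

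For $\pi$ generic and irreducible, the last step of the filtration is $\ind_{N_n}^{P_n}\psi$. Its restriction to $G_{n-1}$ is $\Gamma_{n-1}$, and by \eqref{mira} its $(P_n\cap H_n)$-invariant forms are the multiples of $\lambda$.

\subsection{}\label{geom}
We recall the geometric lemma (\cite{Mat,Offen}). Let $V=V_1\tdt V_t$, with $V_i$ of degree $n_i$ and $n=\sum n_i$. By Galois descent, the $H_n$-orbit of a flag is determined by its position relative to its $\s$-conjugate. This position is a symmetric matrix $(n_{ij})$ of non-negative integers with row sums $n_i$. So $V$ has a finite $H_n$-stable filtration indexed by these matrices, and the piece attached to $(n_{ij})$ has $H_n$-homology
\begin{equation}\label{GL}
\mathrm H_\bullet\bigl(M^\s,\ r(V_1)\otimes\dots\otimes r(V_t)\bigr).
\end{equation}
Here $r(V_i)$ is the Jacquet module of type $(n_{i1},\dots,n_{it})$, and $M^\s$ is the group of $(g_{ij})\in\prod G_{n_{ij}}$ such that $g_{ji}=\s(g_{ij})$. The proof uses only Mackey theory, Shapiro's lemma and Hilbert 90. It applies to any $F$, and to coefficients in $R$, $\OO$ or $R[X^{\pm1}]$.

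In particular, suppose that $V$ is distinguished and each $r(V_i)$ is zero or an irreducible product $\bigotimes_jV_{ij}$. Then, for some matrix, $V_{ji}\simeq V_{ij}^*$ for all $i,j$ and every $V_{ii}$ is distinguished.

The diagonal matrix gives the closed orbit. Invariant forms $\mu_i$ on the $V_i$, all non-zero, thus define a non-zero invariant form on $V$, the \emph{closed orbit form}
\[
f\mapsto\int_{(Q\cap H_n)\backslash H_n}(\mu_1\otimes\dots\otimes\mu_t)(f(h))\,dh,
\]
where $Q$ is the inducing parabolic subgroup.

\subsection{}
An irreducible $R$-representation $\pi$ of $G_n$ has a semisimple parameter $\phi_\pi:\W_F\to\GL_n(R)$. It is the sum of the parameters of the members of its supercuspidal support. The map $\pi\mapsto\phi_\pi$ is a bijection from supercuspidal to irreducible representations, and commutes with twists, with $*$ and with reduction mod $\ell$ \cite{Vig01}. We often identify a supercuspidal representation with its parameter.

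For a $\KK$-representation $V$ of $\W_F$, put $\ep(V)=\ep(1/2,V,\psi)$, and let $\gamma(X,V)$ be $\gamma(s,V,\psi)$ written in the variable $X=q^{1/2-s}$. Over $\Fl$, define $\gamma(X,\phi\otimes\phi')$ as the reduction of $\gamma(X,\Phi\otimes\Phi')$, for integral lifts $\Phi,\Phi'$ of $\phi,\phi'$. It does not depend on the lifts. For generic $\pi$ and $\tau$, the factor $\gamma(X,\pi,\tau)=\gamma(X,\phi_\pi\otimes\phi_\tau)$ is the Rankin--Selberg factor (\cite{KM17,KM21}).

Let $\pi$ and $\tau$ be generic and irreducible, of degrees $n\geq 2$ and $m=n-1$. For $W$ in the $\psi$-Whittaker model of $\pi$ and $g\in G_m$, put
\[
W^\flat(g)=W\begin{pmatrix}g&0\\0&1\end{pmatrix},\qquad
W^\sharp(g)=W\begin{pmatrix}0&1\\g&0\end{pmatrix}.
\]
Suppose that both lie in $\Gamma_m$. The functional equation (\cite{JPSS,KM17}) says that, for $W'$ in the $\psi^{-1}$-Whittaker model of $\tau^\vee$,
\begin{equation}\label{FE}
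\int_{N_m\backslash G_m}W^\sharp W'X^{\val\det}
=\omega_\tau(-1)^m\,\gamma(X,\pi,\tau^\vee)\int_{N_m\backslash G_m}W^\flat W'X^{\val\det},
\end{equation}
where $\omega_\tau$ is the central character.

\subsection{}\label{centre}
Suppose that $\ell\neq2$. The centre of the category of smooth $\WW[G_m]$-modules is a product of blocks $\zz_{\mathfrak b}$. Put $\zz_R=\prod_{\mathfrak b}\zz_{\mathfrak b}\otimes R$. We use the following results of Helm \cite{Helm1,Helm2}; for (Z4), see also \cite[\S4]{DHKM}. Helm's papers are phrased for $p$-adic fields, but their proofs make no use of the characteristic of $F$.
\begin{enumerate}
\item[(Z1)] Each $\zz_{\mathfrak b}$ is a flat $\WW$-algebra of finite type, and $\zz_\KK$ is the usual Bernstein centre.
\item[(Z2)] The $R$-points of the $\zz_{\mathfrak b}$ correspond bijectively to the supercuspidal supports over $R$. An $\OO$-point has an integral parameter, whose reduction is the parameter of the reduced point.
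\item[(Z3)] The natural map $\zz_R\to\End_{R[G_m]}(\Gamma_m)$ is an isomorphism.
\item[(Z4)] The centre acts on a parabolically induced representation through a homomorphism to the centre of the Levi subgroup, and this homomorphism is finite on each block.
\end{enumerate}
For $z\in\zz_R$ and $\tau$ irreducible, $z(\tau)$ is the scalar by which $z$ acts on $\tau$. We write $z(\tau_X)$ for the Laurent polynomial whose value at $x\in R^\times$ is $z(\tau\otimes x^{-\val\det})$.

\subsection{}\label{signs}
Suppose that $\ell\neq2$. Let $E/E_0$ be a quadratic extension of finite separable extensions of $F_0$, and fix $s\in\W_{E_0}\smallsetminus\W_E$. For a representation $V$ of $\W_E$, let $V^*$ be the dual of its conjugate by $s$. We say that $V$ has \emph{sign} $b=\pm1$ if it carries a non-degenerate bilinear form $B$ with
\[
B(wx,sws^{-1}y)=B(x,y),\qquad B(y,x)=b\,B(x,s^2y).
\]
It is \emph{conjugate-orthogonal} if it has sign $1$. We use the following properties (see \cite[\S\S3--4]{GGP}).
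\begin{enumerate}
\item An irreducible $V\simeq V^*$ has finite image and exactly one sign. For a character $\theta=\theta^*$, the sign is $\theta(s^2)$. A character of $F^\times$ has sign $1$ or $-1$ when its restriction to $F_0^\times$ is $1$ or $\x$, respectively.
\item A semisimple representation is conjugate-orthogonal if and only if it is a sum of irreducible representations of sign $1$ and of representations $V\oplus V^*$. Its determinant then has sign $1$.
\item Signs multiply in tensor products. They are preserved by induction from $E/E_0$ to $E'/E'_0$ when $\W_{E_0}\subset\W_{E_0'}$ and $\W_E=\W_{E_0}\cap\W_{E'}$.
\item Signs are preserved by reduction mod $\ell$ and semisimplification.
\end{enumerate}
For (4), work over a finite extension of $\WW$ with uniformizer $\varpi$, and take a stable lattice $\Lambda$ maximal among those contained in their dual $\Lambda^\perp$. Then $\varpi\Lambda^\perp\subset\Lambda$, and both $\Lambda/\varpi\Lambda^\perp$ and $\Lambda^\perp/\Lambda$ inherit non-degenerate forms. Finally, an isotropic subrepresentation $U$ contributes $U\oplus U^*\oplus U^\perp/U$ to the semisimplification.

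\section{Gamma factors}\label{gamma}

In this section $\ell\neq2$, $n\geq2$ and $m=n-1$. We abbreviate $G_m,H_m,N_m,\Gamma_m$ to $G,H,N,\Gamma$. Our goal is the following modular version of a theorem of Ok \cite{Ok}. A finite field analogue of case (a) is proved in \cite{KMS2}.

\begin{prop}\label{constant}
Let $\pi$ be a distinguished irreducible $R$-representation of $G_n$ which is either
\begin{enumerate}
\item[(a)] cuspidal, or
\item[(b)] of the form $\LL(\rho\nu^{-1/2},\rho\nu^{1/2})$, with $\rho$ supercuspidal and distinguished and $e(\rho)\geq3$.
\end{enumerate}
There is a $c\in R$ with the following property. Let $\tau_1,\dots,\tau_t$ be distinguished supercuspidal representations whose degrees add up to $m$, none being isomorphic to $\rho\nu$ in case {\rm(b)}. Then $\prod_i\gamma(X,\pi,\tau_i^\vee)^{-1}$ is regular at $X=1$, with value $c$.
\end{prop}

\subsection{}
We start with the injectivity of the Whittaker transform on $H\backslash G$. The set $HN$ is closed, because it consists of the $g$ with $\s(g)^{-1}g\in N$. The integrals below are therefore finite sums.

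\begin{lemm}\label{inj}
Let $f\in C_c^\infty(H\backslash G,R)$. If $\int_{(N\cap H)\backslash N}f(ug)\psi(u)\,du=0$ for all $g\in G$, then $f=0$.
\end{lemm}

\begin{proof}
For $0\leq d\leq m-1$, let $N^d$ be the subgroup of $N$ whose upper left block of size $d+1$ is the identity. Define $f_d(g)$ as the same integral taken over $(N^d\cap H)\backslash N^d$. Thus $f_0=0$ and $f_{m-1}=f$. We show that $f_{d-1}=0$ implies $f_d=0$.

For $x\in F^d$, let $u(x)\in N$ have $x$ above the diagonal in column $d+1$. Then
\[
f_{d-1}(g)=\int_{F^d/F_0^d}f_d(u(x)g)\psi(x_d)\,dx .
\]
The group $P_{d+1}\cap H$ normalizes $N^d$ and fixes $\psi$ on it, so $f_d$ transforms on the left by a character of this group. For $h\in H_d$ with last row $\eta$, it follows that $f_{d-1}(hg)$ is a non-zero multiple of
\[
\int_{F^d/F_0^d}f_d(u(x)g)\psi(\eta x)\,dx .
\]
The dual group of $F^d/F_0^d$ is $F_0^d$. So the Fourier transform of the compactly supported function $x\mapsto f_d(u(x)g)$ vanishes at every $\eta\neq0$. Being locally constant, it also vanishes at $0$. Fourier inversion gives $f_d=0$.
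\end{proof}

\begin{lemm}\label{dense}
If $z\in\zz_R$ satisfies $\lambda\circ z=0$ on $\Gamma$, then $z$ annihilates $C^\infty(H\backslash G)$.
\end{lemm}

\begin{proof}
Fix $g_0\in G$ and a compact open pro-$p$ subgroup $C$. On $C$-invariant vectors, $z$ acts by an element of the Hecke algebra. So there is a $C$-invariant $f\in C_c^\infty(H\backslash G,R)$ such that $(z\varphi)(g_0)=\int_{H\backslash G}\varphi f$ for all $C$-invariant $\varphi\in C^\infty(H\backslash G)$.

For $\xi\in\Gamma$, the function $\varphi_\xi(g)=\lambda(g\xi)$ is killed by $z$. Hence, for all $C$-invariant $\xi$ and therefore for all $\xi$,
\[
0=\int_{H\backslash G}\varphi_\xi f=\int_{N\backslash G}\xi(g)\int_{(N\cap H)\backslash N}f(ug)\psi(u)\,du\,dg .
\]
Lemma \ref{inj} gives $f=0$.
\end{proof}

\subsection{}\label{iota}
Let $\pi$ be a generic irreducible representation of $G_n$, realized in its Whittaker model. By \S\ref{mirabolic}, there is a $G$-embedding $\iota^\flat:\Gamma\to\pi$ with $P_n$-stable image such that $(\iota^\flat\xi)^\flat=\xi$. The same construction for $g\mapsto\pi({}^tg^{-1})$ gives a $G$-embedding $\iota^\sharp$ with ${}^tP_n$-stable image such that $(\iota^\sharp\xi)^\sharp=\xi$. Both are bijective if $\pi$ is cuspidal. The $(P_n\cap H_n)$-invariant forms on the first image correspond to the multiples of $\lambda$, and so do the $({}^tP_n\cap H_n)$-invariant forms on the second.

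Suppose that $a,b\in\zz_R$ satisfy $\iota^\sharp b=\iota^\flat a$. The function $W=\iota^\sharp b\xi$ has $W^\sharp=b\xi$ and $W^\flat=a\xi$. At $X=x$, the integrals in \eqref{FE} define a non-zero $G$-homomorphism $\Gamma\to\tau\otimes x^{-\val\det}$. Hence, for every generic irreducible $\tau$,
\begin{equation}\label{ab}
b(\tau_X)=\omega_\tau(-1)^m\,\gamma(X,\pi,\tau^\vee)\,a(\tau_X).
\end{equation}

\subsection{}
We prove Proposition \ref{constant}. Let $\mu$ be a non-zero invariant form on $\pi$, and write $\mu\iota^\flat=c^\flat\lambda$ and $\mu\iota^\sharp=c^\sharp\lambda$. In case (a) we have $c^\flat\neq0$. In case (b), let $d$ be the degree of $\rho$. Then
\[
\pi/\iota^\flat\Gamma\simeq(\Phi^+)^{d-1}\Psi^+(\rho\nu^{1/2}).
\]
Since $e(\rho)\geq3$, the representation $\rho\nu$ is not $\s$-selfdual, so \eqref{mira} again gives $c^\flat\neq0$. Put $c=c^\sharp/c^\flat$.

Let $\tau$ be the generic constituent of $\tau_1\tdt\tau_t$. There is a $b\in\zz_R$ which kills $\pi/\iota^\flat\Gamma$ and has $b(\tau)\neq0$. In case (a), take $b=1$. In case (b), the restriction of the quotient to $G$ is $\rho\nu\times\Gamma_{d-1}$. By (Z4), it is killed by an ideal whose zeros are the supports containing $\rho\nu$, and the support of $\tau$ is not one of them.

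By (Z3), we have $\iota^\sharp b=\iota^\flat a$ for some $a\in\zz_R$. Applying $\mu$ gives $\lambda\circ(a-cb)=0$, so $a-cb$ kills $C^\infty(H\backslash G)$ by Lemma \ref{dense}. The closed orbit form gives a non-zero map $\tau_1\tdt\tau_t\to C^\infty(H\backslash G)$, and the centre acts on its source by $z\mapsto z(\tau)$. Therefore $a(\tau)=c\,b(\tau)$. Since $\omega_\tau(-1)=1$, the proposition follows from \eqref{ab}.

\section{Langlands parameters}\label{parameters}

In this section $\ell\neq2$. We prove two theorems.

\begin{theo}\label{complex}
A cuspidal $\KK$-representation of $G_n$ is distinguished if and only if its parameter is conjugate-orthogonal.
\end{theo}

This is known when $F$ has characteristic $0$ (\cite[Theorem 6.2]{GR}). The references we know in positive characteristic exclude $p=2$, so we deduce that case from characteristic $0$.

\begin{theo}\label{support}
The parameter of any distinguished irreducible $\Fl$-representation of $G_n$ is conjugate-orthogonal.
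\end{theo}

\subsection{}\label{close}
A character $\chi$ of $F^\times$ trivial on $F_0^\times$ has $\ep(\chi)=1$. This is the theorem of Fr\"ohlich and Queyrut, which follows in any characteristic from the Poisson formula for $F_0\subset F$ (see \cite[\S3]{De76}). Let $V$ be a $\KK$-representation of $\W_F$ whose determinant has sign $1$. The virtual representation $U=V-\det V-(\dim V-1)\cdot1$ has dimension $0$ and trivial determinant. Hence
\begin{equation}\label{indU}
\ep(V)=\ep(U)=\ep(\Ind_F^{F_0}U),
\end{equation}
and the last factor does not depend on an additive character.

Suppose that $F$ has characteristic $p$. For each $j$, Deligne \cite{De84} gives a local field $F_0'$ of characteristic $0$ and an isomorphism $\W_{F_0}/\I_{F_0}^j\simeq\W_{F_0'}/\I_{F_0'}^j$ which preserves the upper ramification filtration and the $\ep$-factors. For $j$ large, $F$ corresponds to a quadratic extension $F'/F_0'$. We get a bijection $V\mapsto V'$ between the representations of $\W_F$ and $\W_{F'}$ trivial on these ramification groups. It preserves tensor products, slopes and signs. By \eqref{indU}, we have $\ep(V')=\ep(V)$ whenever $\det V$ has sign $1$.

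\begin{lemm}\label{root}
\begin{enumerate}
\item If $V$ is semisimple and conjugate-orthogonal, then $\ep(V)=1$.
\item Let $\phi$, $\tau$ be irreducible, with $\det\phi$ and $\tau$ of sign $1$. If the slope of $\tau$ is more than twice that of $\phi$, then $\ep(\phi\otimes\tau)=1$.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $\psi\circ\s=\psi^{-1}$, we have $\ep(V\oplus V^*)=1$ for all $V$. For irreducible $V$, assertion (1) is in \cite[\S5]{GGP} when $F$ has characteristic $0$, and the transfer above gives the general case.

By \cite[Th\'eor\`eme 4.6]{DH}, we have $\ep(U\otimes\tau)=1$ whenever $U$ has dimension $0$, trivial determinant and slopes less than half that of $\tau$. So $\ep(\phi\otimes\tau)=\ep(\det\phi\otimes\tau)\,\ep(\tau)^{\dim\phi-1}$, which is $1$ by (1).
\end{proof}

\subsection{}
Let $Y_m$ be the set of supercuspidal supports of $G_m$ over $\KK$ whose parameter is conjugate-orthogonal.

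\begin{lemm}\label{planch}
The set $Y_m$ is Zariski closed in each Bernstein component. If Theorem \ref{complex} holds in degrees $\leq m$, then every $z\in\zz_\KK$ vanishing on $Y_m$ annihilates $C^\infty(H_m\backslash G_m)$.
\end{lemm}

\begin{proof}
A component is a finite quotient of a variety of tuples $(\tau_1,\dots,\tau_t)$ of cuspidal representations. A tuple maps to $Y_m$ when some involution $i\mapsto i'$ satisfies $\tau_{i'}\simeq\tau_i^*$, with the fixed $\tau_i$ of sign $1$. This condition is closed.

A distinguished irreducible representation is a quotient of a product of cuspidal ones. By \S\ref{geom} and the hypothesis, its support lies in $Y_m$. Now use $\KK\simeq\mathbb C$. Almost every irreducible representation in the Plancherel decomposition of $L^2(H_m\backslash G_m)$ is distinguished \cite{Ber}. So $z$ kills $C_c^\infty(H_m\backslash G_m)$. On the vectors fixed by a compact open subgroup, $z$ is convolution by a compactly supported function. It therefore kills $C^\infty(H_m\backslash G_m)$.
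\end{proof}

\begin{lemm}\label{converse}
Let $n\geq2$, and suppose that Theorem \ref{complex} holds in degrees $<n$. Let $\pi$ be a $\s$-selfdual cuspidal $\KK$-representation of $G_n$ whose central character is trivial on $F_0^\times$. Then $\pi$ is distinguished if and only if $\ep(\phi_\pi\otimes\tau)=1$ for all irreducible $\tau$ of sign $1$ and dimension $<n$.
\end{lemm}

\begin{proof}
If $\dim\Phi<n$, then $\phi_\pi\otimes\Phi$ has no inertia invariants, so $\gamma(1,\phi_\pi\otimes\Phi)=\ep(\phi_\pi\otimes\Phi)$.

Suppose that $\pi$ is distinguished. By Lemma \ref{root}(2), there is a distinguished character $\chi$ with $\ep(\phi_\pi\otimes\chi^{-1})=1$. Proposition \ref{constant} applied to $(\chi,\dots,\chi)$ gives $c=1$. Applied to $(\tau^\vee,\chi,\dots,\chi)$, it gives $\ep(\phi_\pi\otimes\tau)=1$.

Conversely, write $\iota^\sharp=\iota^\flat a$ with $a\in\zz_\KK$. The hypothesis and Lemma \ref{root}(1) give $\ep(\phi_\pi\otimes\Phi)=1$ for every semisimple conjugate-orthogonal $\Phi$ of dimension $n-1$. By \eqref{ab}, $a-1$ vanishes on $Y_{n-1}$, so $\lambda\circ a=\lambda$ by Lemma \ref{planch}. Thus $\lambda\circ(\iota^\flat)^{-1}=\lambda\circ(\iota^\sharp)^{-1}$. This form is invariant under $P_n\cap H_n$ and its transpose, which generate $H_n$.
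\end{proof}

\subsection{}
We prove Theorem \ref{complex} for $F$ of characteristic $p$, by induction on $n$. The case $n=1$ is \S\ref{signs}(1). If $\phi=\phi_\pi$ is conjugate-orthogonal, then $\pi$ is distinguished by Lemmas \ref{root}(1) and \ref{converse}.

Suppose that $\pi$ is distinguished. Apply \S\ref{close} with $j$ so large that $\phi'$ is defined and $j$ is more than twice the slope of $\phi$. Let $\tau'$ be an irreducible representation of $\W_{F'}$ of sign $1$ and dimension $<n$. If $\tau'$ is trivial on $\I_{F_0'}^j$, it comes from some $\tau$, and $\ep(\phi'\otimes\tau')=\ep(\phi\otimes\tau)=1$ by Lemma \ref{converse}. Otherwise its slope is at least $j$, and $\ep(\phi'\otimes\tau')=1$ by Lemma \ref{root}(2).

Lemma \ref{converse} over $F'$ now shows that $\phi'$ is the parameter of a distinguished representation. As $F'$ has characteristic $0$, the representation $\phi'$ has sign $1$. So has $\phi$.

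\subsection{}
We prove Theorem \ref{support}. Let $\pi$ be distinguished, in the block $\mathfrak b$. Let $\mathfrak a\subset\zz_{\mathfrak b}$ be the annihilator of the space of smooth $\WW$-valued functions on $H_n\backslash G_n$. The reduction of this space is the space of smooth $\Fl$-valued functions, which contains $\pi$. So $\pi$ defines an $\Fl$-point of $\zz_{\mathfrak b}/\mathfrak a$.

The algebra $\zz_{\mathfrak b}/\mathfrak a$ is of finite type and has no $\ell$-torsion. Hence this point lifts to an $\OO$-point $y$. By Lemma \ref{planch}, the ideal of $Y_n$ in $\zz_{\mathfrak b}\otimes\KK$ is contained in $\mathfrak a\otimes\KK$. As $Y_n$ is closed, $y\in Y_n$. By (Z2), $\phi_\pi$ is the reduction of a conjugate-orthogonal representation, and \S\ref{signs}(4) applies.

\section{The cuspidal case}\label{cuspidal}

In this section $\ell\neq2$, and we prove Theorem \ref{A}.

\subsection{}
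We first describe the irreducible $\Fl$-representations of $\W_F$, by standard Clifford theory.

\begin{lemm}\label{cliff}
Let $\tau$ be an irreducible $\Fl$-representation of $\W_F$, let $\alpha_0$ be an irreducible constituent of $\tau|_\J$, and let $\W_E$ be its stabilizer.
\begin{enumerate}
\item We have $\tau=\Ind_E^F\alpha$ for a unique extension $\alpha$ of $\alpha_0$ to $\W_E$.
\item There is a unique lift $\tilde\alpha$ of $\alpha$ whose determinant has finite order prime to $\ell$. The map $\tau\mapsto\tilde\tau=\Ind_E^F\tilde\alpha$ commutes with $*$ and with twisting by characters. The lifts $\tilde\alpha$ and $\tilde\tau$ have finite image.
\item An unramified character fixes $\tau$, or $\tilde\tau$, if and only if it is trivial on $\W_E$. In particular, $e(\tau)$ is the order of $q_E$ mod $\ell$.
\end{enumerate}
\end{lemm}

\begin{proof}
The representation $\tau$ is induced from its $\alpha_0$-isotypic part. Since $\I_E/\J\simeq\mathbb Z_\ell$, the representation $\alpha_0$ extends uniquely to $\I_E$, and therefore extends to $\W_E$. The irreducible $\Fl$-representations of $\W_E/\J$ are unramified characters. This gives (1).

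The image of $\alpha$ is finite and solvable, so $\alpha$ lifts by the Fong--Swan theorem. Two lifts differ by a character with trivial reduction. As $\dim\alpha_0$ is prime to $\ell$, exactly one lift has the required determinant. The compatibilities in (2) follow from this uniqueness. Assertion (3) follows from Schur's lemma, because $\alpha$ and $\tilde\alpha$ are irreducible on $\J$.
\end{proof}

By \S\ref{signs}(4), if $\tau$ has a sign, then $\tilde\tau$ has the same sign.

\subsection{}
The cuspidal case of the next lemma is essentially \cite[Theorem 3.4]{KM20}.

\begin{lemm}\label{bounded}
Let $\Lambda$ be a finitely generated $\OO$-lattice in an integral cuspidal $\KK$-representation, or a product $\Lambda_1\times\Lambda_2$ of two such lattices. Any non-zero invariant form on $\Lambda\otimes\KK$ has a multiple which maps $\Lambda$ onto $\OO$. This multiple reduces to a non-zero invariant form on $\Lambda\otimes\Fl$.
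\end{lemm}

\begin{proof}
It suffices to show that $\Lambda_{H_n}$ is finitely generated. In the cuspidal case, the only non-zero derivative of $\Lambda$ of positive order is $\Lambda^{(n)}$, which is free of rank one \cite{Vig04}. We conclude by \eqref{mira}.

For a product, \eqref{GL} leaves two pieces. The first has as coinvariants the tensor product of those of $\Lambda_1$ and $\Lambda_2$. The second occurs when the two degrees are equal, say to $d$, and has coinvariants $(\Lambda_1\otimes\Lambda_2^\s)_{G_d}$. This module is finitely generated, because $\Lambda_1$ is finitely generated and $\Lambda_2$ is admissible.
\end{proof}

So a cuspidal representation with a distinguished lift is distinguished. If $\rho$ is supercuspidal and distinguished, it has sign $1$ by Theorem \ref{support}. If $\rho$ has sign $1$, then $\tilde\rho$ is a distinguished lift by Theorem \ref{complex}. This proves Theorem \ref{A} for supercuspidal representations. Twisting by a character extending $\x$, we also see that a supercuspidal representation is $\x$-distinguished if and only if it has sign $-1$.

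\subsection{}
We now compute the $\gamma$-factors of Proposition \ref{constant} from the parameters.

\begin{lemm}\label{parity}
Let $\phi$ and $\tau$ be conjugate-orthogonal $R$-representations of $\W_F$, with $\phi$ semisimple and $\tau$ irreducible. Let $k$ be the multiplicity of $\tau\nu^{1/2}$ in $\phi$. Then $\gamma(X,\phi\otimes\tau^\vee)$ takes the value $(-1)^k$ at $X=1$.
\end{lemm}

\begin{proof}
Note that $k$ is also the multiplicity of $\tau\nu^{-1/2}$. If $R=\KK$, put $V=\phi\otimes\tau^\vee$. If $R=\Fl$, put $V=\tilde\phi\otimes\tilde\tau^\vee$, where $\tilde\phi$ is the sum of the lifts given by Lemma \ref{cliff}. In both cases $V$ is conjugate-orthogonal, so $\ep(V)=1$ and $L(s,V^\vee)=L(s,V)$. Therefore, for some integer $a$,
\[
\gamma(X,V)=X^a\frac{P(X)}{P(X^{-1})},\qquad P(X)=\det\bigl(1-q^{-1/2}X\,\mathrm{Frob}\mid V^{\I_F}\bigr).
\]
Its image in $R(X)$ takes the value $(-1)^{k'}$ at $X=1$, where $k'$ is the order of vanishing at $1$ of the image of $P$.

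If $R=\KK$, then $k'$ is the multiplicity of $\nu^{-1/2}$ in $V$, which is $k$. If $R=\Fl$, then
\[
k'=\sum_\eta\dim\Hom_{\W_F}(\tilde\tau\eta,\tilde\phi),
\]
where $\eta$ runs over the unramified lifts of $\nu^{-1/2}$. Only the $k$ constituents of $\phi$ isomorphic to $\tau\nu^{-1/2}$ contribute. By Lemma \ref{cliff}, each contributes the number of unramified characters of $\ell$-power order which are trivial on $\W_E$. This number is odd, so $k'\equiv k$ mod $2$.
\end{proof}

\begin{coro}\label{obstruction}
Let $\tau$ be a distinguished supercuspidal $R$-representation.
\begin{enumerate}
\item If $\pi$ is a distinguished cuspidal, non-supercuspidal $\Fl$-representation, then $\tau\nu^{1/2}$ does not belong to its supercuspidal support.
\item If $e(\tau)\geq3$, then $\LL(\tau\nu^{-1/2},\tau\nu^{1/2})$ is not distinguished.
\end{enumerate}
\end{coro}

\begin{proof}
Suppose otherwise, and in (2) let $\pi=\LL(\tau\nu^{-1/2},\tau\nu^{1/2})$. Then $\phi_\pi$ is conjugate-orthogonal, by Theorem \ref{support} in (1) and by \S\ref{signs}(2) in (2). It contains $\tau\nu^{1/2}$ an odd number of times, namely $\ell^v$ or $1$.

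Choose a distinguished character $\chi$ which is not an unramified twist of $\tau$. Lemma \ref{parity} gives $\gamma(1,\pi,\chi^{-1})=1$ and $\gamma(1,\pi,\tau^\vee)=-1$. Proposition \ref{constant}, applied to $(\chi,\dots,\chi)$ and to $(\tau,\chi,\dots,\chi)$, gives $c=1$ and $c=-1$. This is a contradiction.
\end{proof}

\subsection{}
Let $\pi$ be cuspidal and not supercuspidal, with support \eqref{supp}. Suppose that it is distinguished. Then it is $\s$-selfdual. Each member of its support has odd multiplicity, so none has sign $-1$, by Theorem \ref{support}. That is, none is $\x$-distinguished. By Corollary \ref{obstruction}(1), none is $\nu_0$-distinguished. Thus the condition of Theorem \ref{A}(3) holds.

\subsection{}\label{construct}
It remains to assume this condition and to construct a distinguished lift of $\pi$. Put $e=e(\rho)$. Since $\pi$ is $\s$-selfdual, $\rho^*\simeq\rho\nu^j$ for some $j$. Then $\tau=\rho\nu^{j/2}$ is $\s$-selfdual. If $j$ is even, $\tau$ belongs to the support and is not $\x$-distinguished. If $j$ is odd, $\tau\nu^{1/2}$ belongs to the support and $\tau$ is not distinguished. So $\tau$ has sign $(-1)^j$. Replacing $j$ by $j+e$ shows that $\tau\nu^{e/2}$ has sign $(-1)^{j+e}$.

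Write $\tau=\Ind_E^F\alpha$ as in Lemma \ref{cliff}. Since $\tau^*\simeq\tau$, some $s\in\W_{F_0}\smallsetminus\W_F$ conjugates $\alpha_0$ to its dual. Such elements form one coset of $\W_E$, and together with $\W_E$ they form a group $\W_{E_0}$. By Lemma \ref{cliff}(1), we have $\alpha^*\simeq\alpha$ relative to $E/E_0$. Induction preserves signs, so $\alpha$ has sign $(-1)^j$ and $\alpha\nu^{e/2}$ has sign $(-1)^{j+e}$. The character $\nu^{e/2}$ of $\W_E$ has sign $|s^2|^{e/2}$. Hence
\begin{equation}\label{se}
|s|^e\equiv(-1)^e\pmod\ell\qquad\text{for all }s\in\W_{E_0}\smallsetminus\W_E .
\end{equation}

\begin{lemm}
There is an $s\in\W_{E_0}\smallsetminus\W_E$ such that $|s|^2=q_E^r$ and $|s|\equiv-1$ mod $\ell$.
\end{lemm}

\begin{proof}
Recall that $e$ is the order of $q_E$ mod $\ell$ and that $r/e$ is odd. If $E/E_0$ is ramified, $|s|$ ranges over all powers of $q_E$. Taking $|s|=1$ in \eqref{se} shows that $e$ is even, and we choose $|s|=q_E^{r/2}$.

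If $E/E_0$ is unramified, $|s|$ ranges over the odd powers of $q_{E_0}$. If $e$ were even, \eqref{se} would give $q_E^{e/2}\equiv1$. So $e$ is odd and $q_{E_0}^e\equiv-1$, and we choose $|s|=q_{E_0}^r$.
\end{proof}

Fix such an $s$, and define $\W_{D}=\I_E\langle s^2\rangle$ and $\W_{D_0}=\I_E\langle s\rangle$. The extension $D/E$ is unramified of degree $r$. Let $\ell^c$ be the exact power of $\ell$ dividing $q_E^r-1$. Then $|s|\equiv-1$ mod $\ell^c$. Moreover $q_E$ has order $r$ mod $\ell^c$, because $r=e\ell^v$ and $\ell^{c-v}$ is the exact power of $\ell$ dividing $q_E^e-1$.

Let $\theta$ be a character of $\W_D/\J$ which has order $\ell^c$ on $\I_E/\J$ and satisfies $\theta(s^2)=(-1)^j$. It has sign $(-1)^j$ relative to $D/D_0$, and its reduction is the restriction of $\nu^{-j/2}$. Its $r$ conjugates under $\W_E$ are distinct. So $\beta=\Ind_D^E\theta$ is irreducible, of sign $(-1)^j$, with reduction $\bigoplus_{i=0}^{r-1}\nu^{i-j/2}$. Put
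\[
\Phi=\Ind_E^F(\tilde\alpha\otimes\beta).
\]
This representation is irreducible by Clifford theory and conjugate-orthogonal by \S\ref{signs}(3). Its reduction is $\bigoplus_{i=0}^{r-1}\rho\nu^i=\phi_\pi$.

By Theorem \ref{complex}, $\Phi$ is the parameter of a distinguished integral cuspidal representation. Its reduction is cuspidal with the same supercuspidal support as $\pi$, so it is $\pi$. This completes the proof of Theorem \ref{A}.

\begin{coro}
No cuspidal $\Fl$-representation is both distinguished and $\x$-distinguished.
\end{coro}

\begin{proof}
Twisting by a character extending $\x$ changes the sign of a $\s$-selfdual supercuspidal representation. This settles the supercuspidal case. Otherwise, the twist keeps the integer $j$ of \S\ref{construct} and changes the sign of $\rho\nu^{j/2}$, which has to be $(-1)^j$.
\end{proof}

\section{The generic case}\label{generic}

In this section $\ell$ is any prime different from $p$. Theorem \ref{B} is the combination of the next two propositions.

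\begin{prop}\label{product}
A generic irreducible $\Fl$-representation $\Delta_1\tdt\Delta_t$ is distinguished if and only if there is an involution $i\mapsto i'$ such that $\Delta_{i'}\simeq\Delta_i^*$ for all $i$ and $\Delta_i$ is distinguished when $i'=i$.
\end{prop}

\begin{prop}\label{single}
Suppose that $\ell\neq2$. A $\s$-selfdual $\Fl$-representation $\Delta=\LL(\tau_1,\dots,\tau_k)$ is distinguished if and only if it satisfies one of the three conditions of Theorem \ref{B}.
\end{prop}

If $\ell=2$, then $\nu=1$ and every segment has length $1$. A $\s$-selfdual cuspidal $\overline{\mathbb F}_2$-representation is distinguished, by \cite{KMS2}. So Theorem \ref{C} follows from Proposition \ref{product}.

\subsection{}
We need three constructions of invariant forms. The first is an algebraic version of the open orbit construction of Blanc and Delorme \cite{BD}.

\begin{lemm}\label{open}
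For any irreducible $R$-representation $A$ of $G_d$, the representation $A\times A^*$ is distinguished.
\end{lemm}

\begin{proof}
Put $B=R[X^{\pm1}]$ and $V=(A\otimes X^{\val\det})\times(A^*\otimes X^{-\val\det})$, a representation over $B$. By \eqref{GL}, the subrepresentation $V^\circ$ attached to the open orbit has $V^\circ_{H_{2d}}\simeq B$.

Every other orbit has $n_{11}>0$. Consider a uniformizer of $F_0$ as a central element of the factor $H_{n_{11}}$ of $M^\s$. It acts trivially on the homology \eqref{GL}. On the module it acts as $X^a\zeta$, where $a>0$ and $\zeta$ is an automorphism of a Jacquet module of $A$. That Jacquet module has finite length, so $\zeta$ satisfies a non-zero polynomial over $R$. Hence \eqref{GL} is killed by a non-zero element of $B$.

It follows that the kernel and cokernel of $V^\circ_{H_{2d}}\to V_{H_{2d}}$ are killed by a non-zero element of $B$. So there is a non-zero invariant $B$-linear form $V\to B$. Divide it by a generator of its image and put $X=1$.
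\end{proof}

\begin{lemm}\label{insert}
Let $V$ be a distinguished irreducible representation, let $\tau$ be a cuspidal representation which is not distinguished, and let $A$ be a non-zero subrepresentation of $V\times\tau$. Then $A\times\tau^*$ is distinguished.
\end{lemm}

\begin{proof}
Let $a$, $d$ be the degrees of $V$, $\tau$, and $n=a+2d$. Lemma \ref{open} gives an invariant form on $\tau\times\tau^*$. As $\tau$ is cuspidal and not distinguished, this form is non-zero on the piece attached to the open orbit. Let $\mu$ be the resulting closed orbit form on $V\times(\tau\times\tau^*)$.

View this representation as a space of sections over the flags $U\subset U'\subset F^n$ of dimensions $a$ and $a+d$. Then $\mu$ is supported on the flags with $\s U=U$. It is non-zero on the sections supported over the open orbit $\Omega=\{U':U'+\s U'=F^n\}$. These sections form a representation compactly induced from the stabilizer of a point $U'\in\Omega$, acting on $(V\times\tau)\otimes\tau^*$. By Frobenius reciprocity, $\mu$ corresponds to a non-zero form $\beta$ on the latter space.

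The only $\s$-stable subspace of $U'$ of dimension $a$ is $U'\cap\s U'$. So $\beta$ factors through the evaluation $V\times\tau\to V\otimes\tau$ at this point. Since $V\otimes\tau$ is irreducible, the evaluation is surjective on $A$. Thus $\beta$ is non-zero on $A\otimes\tau^*$, and $\mu$ is non-zero on $A\times\tau^*$.
\end{proof}

\begin{lemm}\label{nondeg}
Let $\tau$ be a distinguished cuspidal $\Fl$-representation with $e(\tau)=1$, and let $k<\ell$. Then the representation $\LL(\tau,\dots,\tau)$ attached to the segment of length $k$ is distinguished.
\end{lemm}

\begin{proof}
For a compact open subgroup $C$ of $N_n$, let $p_C$ be the projector onto the $\psi$-eigenspace of $C$. Let $\mu$ be the closed orbit form on $\tau\tdt\tau$. We shall find a vector $f$ with $\mu(p_Cf)\neq0$ for arbitrarily large $C$. This suffices. Indeed, $\tau\tdt\tau$ is the direct sum of $\LL(\tau,\dots,\tau)$ and a non-generic representation, and each vector of the latter is killed by $p_C$ for $C$ large.

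First let $k=1$, and let $d$ be the degree of $\tau$. The restriction of $\tau$ to $P_d$ is $\ind_{N_d}^{P_d}\psi$, and we may take $\mu=\lambda$. We show by induction on $d$ that, for $\xi\in\ind_{N_d}^{P_d}\psi$ with $\xi(1)\neq0$, we have $\lambda(p_C\xi)\neq0$ for arbitrarily large $C$. This is clear for $d=1$.

Take $C=C_1\ltimes C_2$, where $C_1\subset N_{d-1}$ and $C_2\subset F^{d-1}$ is a $C_1$-stable lattice. On $G_{d-1}$, the operator $p_{C_2}$ is multiplication by the characteristic function of the matrices whose last row lies in $(0,\dots,0,1)+C_2^\perp$. So, for fixed $C_1$ and large $C_2$, the scalar $\lambda(p_C\xi)$ is a power of $p$ times $\lambda(p_{C_1}\xi')$. Here $\xi'$ is the restriction of $\xi$ to $P_{d-1}$ multiplied by a modulus character. The induction hypothesis applies to $\xi'$.

Now let $k$ be arbitrary, and keep such a $\xi$. Let $Q$ be the inducing parabolic subgroup, $U$ its unipotent radical and $w$ the block antidiagonal permutation matrix. Fix a compact open subgroup $C_0\subset U$. Define $f$, with support in $QwU$, by
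\[
f(wu)=1_{C_0}(u)\,\psi(u)\,\xi^{\otimes k},\qquad u\in U.
\]
Take $C=C_1^k\ltimes C_2$, where $\lambda(p_{C_1}\xi)\neq0$ and $C_2\supset C_0$ is a compact open subgroup of $U$ normalized by $C_1^k$. Such groups are arbitrarily large, and
\[
(p_Cf)(wu)=[C_2:C_0]^{-1}\,1_{C_2}(u)\,\psi(u)\,(p_{C_1}\xi)^{\otimes k}.
\]
On functions supported in $QwU$, the form $\mu$ is, up to a non-zero constant, the integral of $\lambda^{\otimes k}$ over $w(U\cap H_{kd})$. As $\psi$ is trivial on $U\cap H_{kd}$, the scalar $\mu(p_Cf)$ is a non-zero multiple of $\lambda(p_{C_1}\xi)^k$.
\end{proof}

\subsection{}
We start the proof of Proposition \ref{single}. Since $\Delta$ is $\s$-selfdual, $\tau_i^*\simeq\tau_{k+1-i}$ for all $i$. Put $e=e(\tau_1)$. The case $k=1$ is trivial, and the case where $e=1$ and $\tau_1$ is distinguished is Lemma \ref{nondeg}. We exclude these cases from now on. If $e>1$, the $\tau_i$ are pairwise non-isomorphic. So, in all remaining cases, $\tau_1$ and $\tau_k$ are not distinguished, and Condition (3) of Theorem \ref{B} does not hold.

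The only non-zero derivative of positive order of $\ZZ(\tau,\tau\nu)$ is $\tau$. By \eqref{mira},
\begin{equation}\label{speh}
\ZZ(\tau,\tau\nu)\text{ distinguished}\quad\Longrightarrow\quad\tau\nu^{1/2}\text{ distinguished}.
\end{equation}

\subsection{}
Suppose that $k=2$, so that $e=1$ or $e\geq3$. Put $\rho=\tau_1\nu^{1/2}$. We must show that $\Delta$ is distinguished if and only if $\rho$ is not. By \S\ref{geom} and Lemma \ref{open}, the invariant forms on $\tau_1\times\tau_2$ form a line.

If $\rho$ is not distinguished, these forms vanish on $\ZZ(\tau_1,\tau_2)$ by \eqref{speh}, so $\Delta$ is distinguished. If $\rho$ is distinguished and $e\geq3$, then $\rho$ is supercuspidal, and $\Delta$ is not distinguished by Corollary \ref{obstruction}(2).

Finally, suppose that $\rho$ is distinguished and $e=1$. Theorem \ref{A} gives a distinguished lift $\tilde\rho$. The representation $\tilde\rho\nu^{1/2}\times\tilde\rho\nu^{-1/2}$ has a non-zero invariant form by Lemma \ref{open}. This form vanishes on the generic irreducible subrepresentation, by Corollary \ref{obstruction}(2) over $\KK$. By Lemma \ref{bounded}, a multiple of it reduces to a non-zero invariant form on $\tau_1\times\tau_2$. The reduced form vanishes on a generic subrepresentation, hence on the direct summand $\Delta$. As it spans the invariant forms, $\Delta$ is not distinguished.

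\subsection{}
Suppose that $k\geq3$, and put
\[
\Delta'=\LL(\tau_2,\dots,\tau_{k-1}),\qquad A=\LL(\tau_1,\dots,\tau_{k-1}).
\]
The conditions of Theorem \ref{B} are the same for $\Delta$ and $\Delta'$. By induction on $k$, it suffices to show that $\Delta$ is distinguished if and only if $\Delta'$ is.

Suppose that $\Delta$ is distinguished. It is a quotient of $A\times\tau_k$, to which we apply \S\ref{geom}. Since $\tau_k$ is not distinguished, $n_{22}=0$. The Jacquet module of $A$ involved is then $\Delta'\otimes\tau_1$, so $\Delta'$ is distinguished.

Conversely, suppose that $\Delta'$ is distinguished. As $A$ embeds in $\Delta'\times\tau_1$, Lemma \ref{insert} shows that $A\times\tau_k$ is distinguished. By Proposition \ref{seg}(2), the kernel of $A\times\tau_k\to\Delta$ is a quotient of
\[
\LL(\tau_1,\dots,\tau_{k-2})\times\ZZ(\tau_{k-1},\tau_k).
\]
It is enough to see that this product is not distinguished. Let $d$ be the degree of $\tau_1$. In \S\ref{geom} there are three possibilities.
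\begin{itemize}
\item If $n_{22}=0$, the non-generic representation $\ZZ(\tau_{k-1},\tau_k)$ would be isomorphic to $\LL(\tau_1,\tau_2)^*$, which is generic.
\item If $n_{22}=d$, the representation $\tau_k$ would be distinguished.
\item If $n_{22}=2d$, the representation $\tau_{k-1}\nu^{1/2}$ would be distinguished, by \eqref{speh}. For $e>1$, this gives $\tau_k\simeq\tau_{k-1}^*\simeq\tau_2$, contrary to $k\geq3$. For $e=1$, neither $\tau_1$ nor $\tau_1\nu^{1/2}$ is distinguished if the induction hypothesis is to hold for the distinguished representation $\Delta'$, so this is again impossible.
\end{itemize}
This proves Proposition \ref{single}.

\subsection{}
It remains to prove Proposition \ref{product}. Suppose that the involution exists, and order the factors so that exchanged ones are adjacent. Lemma \ref{open} and the closed orbit form then show that the product is distinguished.

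For the converse we adapt \cite{Mat}. Suppose that the product is distinguished. It is $\s$-selfdual, so the family $(\Delta_i)$ is stable under $*$. On each cycle $\{\tau\nu^i\}$ with $e(\tau)>1$, choose a point lying in no segment, and cut the cycle there to obtain a total order. Arrange the segments on this cycle by decreasing last term and, for equal last terms, by increasing length.

By \S\ref{geom} and Proposition \ref{seg}(1), each $\Delta_i$ is cut into consecutive, possibly empty, pieces $\Delta_{i1},\dots,\Delta_{it}$, starting from its last term. These satisfy $\Delta_{ji}\simeq\Delta_{ij}^*$, and every $\Delta_{ii}$ is distinguished. Write $\Delta_1=\LL(\tau_1,\dots,\tau_k)$, and let $j$ be the first index such that $\Delta_{1j}$ is non-empty. We claim that $\Delta_{1j}=\Delta_1$ and $\Delta_{j1}=\Delta_j$.

If $e(\tau_1)=1$, this holds because only one segment contains $\tau_1$ and only one contains $\tau_1^*$. Suppose that $e(\tau_1)>1$, and write $\Delta_{1j}=\LL(\tau_a,\dots,\tau_k)$. Then $\Delta_{j1}=\LL(\tau_k^*,\dots,\tau_a^*)$ is the first piece of $\Delta_j$. If $\Delta_j$ were longer, it would contain $(\tau_k\nu)^*$. By stability under $*$, some segment would contain $\tau_k\nu$, which our ordering forbids. So $\Delta_j=\Delta_{j1}$. Now $\Delta_j^*=\LL(\tau_a,\dots,\tau_k)$ belongs to the family, and our ordering forces $a=1$. The claim follows.

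Thus either $j=1$ and $\Delta_1$ is distinguished, or $j\neq1$ and $\Delta_j\simeq\Delta_1^*$. Remove $\Delta_1$ and $\Delta_j$. The remaining family is stable under $*$, is ordered as before, and keeps its decomposition into pieces. We conclude by induction on $t$.

\end{document}
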